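\documentclass[letterpaper,11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,tabularx}

\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\cls}[1]{\mathrm{#1}}
\newcommand{\MRG}{\mathrm{MRG}_{\mathrm{ns}}}
\newcommand{\ALT}{\mathrm{ALT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\mar}{mar}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Reg}{Reg}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\begin{document}

\title{Competing teams of no-signaling provers:\\
any number of provers, any number of rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
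This paper determines the power of interactive proofs with two competing teams of no-signaling provers for every team size $k\geq2$, every number $r$ of questions per prover, and every number $m$ of \emph{phases}, where a phase is a maximal run of questions to the same team.
All three parameters may grow polynomially with the input length $n$.

We prove that such proofs capture exactly the problems that an alternating Turing machine can decide in time $n^{O(d)}$ and polynomial space, where
\begin{enumerate}
\item $d=\min\{m,r\}$ if $k=2$, and
\item $d=kr$ if $k\geq3$, in which case one team is as powerful as two.
\end{enumerate}
Gutoski's theorem that two-prover teams capture $\cls{PSPACE}$ in two turns is contained in the case $k=2$, $r=1$.
By the first item, his bound survives polynomially many rounds, provided that the verifier changes teams a bounded number of times.
The second item covers the whole range from $\cls{PSPACE}$ to $\cls{EXP}$, with no hypothesis on the error beyond an inverse-polynomial gap.
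Both upper bounds come from a parallel algorithm for constrained games with $m$ phases that reaches accuracy $\delta$ in time $n^{O(m)}\poly(1/\delta)$.
\end{abstract}

\section{Introduction}

A randomized polynomial-time verifier who questions a single untrusted prover can decide exactly the problems in $\cls{PSPACE}$ \cite{LFKN,Shamir}.
Further provers can be added as allies of the first, whom the verifier cross-examines, or as opponents, who argue for the opposite verdict.
This paper is about the model that has both.

\subsubsection*{No-signaling provers}

A joint strategy is \emph{no-signaling} if the answers of any group of provers reveal nothing about the questions put to the others.
With two such provers and one round of questions the model captures $\cls{PSPACE}$.
The lower bound is due to Ito, Kobayashi, and Matsumoto \cite{IKM} and the upper bound to Ito \cite{Ito}.
With polynomially many provers it captures $\cls{EXP}$, as shown by Kalai, Raz, and Rothblum \cite{KRR}.

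Between these extremes, Holden and Kalai \cite{HK} simulated one-round $k$-prover proofs in space $\poly(n,2^{k^2})$, assuming that both error probabilities are at most $2^{-ck^2}$ for a suitable constant $c$.
As they point out, their result does not exclude a three-prover protocol for $\cls{EXP}$ with error $1/3$.

\subsubsection*{Competing provers}

With one prover on each side, Feige and Kilian \cite{FK} showed that one round gives $\cls{PSPACE}$ and that polynomially many rounds give $\cls{EXP}$.
Gutoski and Wu \cite{GW} showed that the class is still $\cls{PSPACE}$ with polynomially many rounds if the verifier finishes with one prover before turning to the other.

\subsubsection*{Competing teams of no-signaling provers, our result}

Gutoski \cite{Gut} combined the two models.
He proved that competing teams of two no-signaling provers capture $\cls{PSPACE}$ when each prover answers a single question, and he asked what happens with more turns or more provers.
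We answer these questions for all values of the parameters.

Let $\MRG[k,r,m]$ be the class of problems that admit such a proof with $k$ provers per team, at most $r$ questions per prover, and at most $m$ phases.
(See Section~\ref{sec:def}.)
Let $\ALT[d]$ be the class of problems decided by an alternating Turing machine in time $n^{O(d(n))}$ and, simultaneously, polynomial space.
The simulations of \cite{CKS} show that $\ALT[1]=\cls{PSPACE}$, that the union of $\ALT[d]$ over all polynomials $d$ is $\cls{EXP}$, and that
$\cls{DTIME}(n^{O(d)})\subseteq\ALT[d]\subseteq\cls{DSPACE}(n^{O(d)})$.

\begin{theorem}\label{thm:main}
Let $k\geq2$ and $r,m\geq1$ be polynomially bounded functions of $n$, computable in time $\poly(n)$.
Then
\[
\MRG[k,r,m]=\ALT[d],\qquad\text{where}\qquad
d=\begin{cases}\min\{m,r\}&\text{if }k=2,\\ kr&\text{if }k\geq3.\end{cases}
\]
The lower bounds hold with completeness $1$ and soundness $3/4$.
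For $k\geq3$ they hold with a single team, questioned in $r$ simultaneous rounds.
\end{theorem}

We draw attention to two consequences.
\begin{enumerate}
\item
Gutoski's class is contained in $\MRG[2,1,2]$.
His upper bound extends to $\MRG[2,r,m]=\cls{PSPACE}$ for every polynomial $r$ and constant $m$.
This also extends the classical case of \cite{GW}, which has $k=1$ and $m=2$.
\item
From three provers on, provers and rounds are interchangeable and the competing team adds nothing.
For example, one-round proofs with a single team of $k$ no-signaling provers capture exactly $\ALT[k]$ throughout the range $2\leq k\leq\poly(n)$.
\end{enumerate}
The theorem also locates the limit of the $\cls{PSPACE}$ upper bound.
That bound holds whenever $d$ is bounded, and for unbounded $d$ it fails unless $\cls{DTIME}(n^{d})\subseteq\cls{PSPACE}$.

As in \cite{Gut}, honest provers may use any no-signaling strategy.
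Our protocols for $k\geq3$ use this freedom, so they do not supersede the protocol of \cite{KRR}, whose honest provers are classical.

\subsubsection*{Techniques}

The upper bound follows the plan of \cite{Gut,GW}: enlarge the strategy sets, add a penalty, prove a rounding theorem, and solve the relaxed problem in parallel.
Each part has to be redone.
\begin{itemize}
\item
We replace each team by a single player who must forfeit enough probability to make the remainder obey a packing constraint.
This is a multi-round relative of the sub-no-signaling strategies of Lancien and Winter \cite{LW}.
For two provers the relaxation is exact.
For more provers it is not, and the one-round conversion of Holden and Kalai \cite{HK} retains only a $2^{-O(k^2)}$ fraction of the value.
We restore exactness by letting each player examine the other.
The price is that the value must be computed to accuracy about $(2k)^{-kr}$.
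\item
We therefore cannot afford a factor of $1/\delta$ for each phase, which is what one pays by solving the game recursively as in \cite{BJB}.
Our algorithm is instead a single loop of multiplicative updates \cite{AHK}.
Its potential is built from a weighted entropy of the whole play, akin to the dilated entropy of \cite{HGPS} but coupling the two players.
A linear system, solved in each iteration, cancels the effect of either player's update on the other's progress.
We also use the performance difference identity \cite{KL} and the device of keeping probabilities away from zero \cite{HW}.
\item
The penalty is a packing linear program with doubly exponentially many constraints, described by a formula.
We solve it by adapting parallel algorithms for explicit packing programs \cite{LN,Young,MRWZ}.
\end{itemize}

The lower bounds use a search for the first false claim about a computation, as in \cite{FK}, with claims compared at hidden points of random curves.
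Two provers take turns carrying the claims forward, much as in relativistic commitments \cite{Kent}.
With three provers the opponent who directs the search is needed only in the analysis.
To arrange this we use secret sharing and the ``MPC in the head'' idea \cite{IKOS}, in the three-party form of \cite{GMO}.
A threshold between two and three no-signaling provers was found earlier for commitments by Fehr and Fillinger \cite{FF}.

\section{Preliminaries}

\subsection{Definition of interactive proofs with competing teams}\label{sec:def}

Throughout, $n\geq2$ is the input length.
The verifier is a randomized polynomial-time machine with private coins.
Team Alice wants it to accept and Team Bob wants it to reject.
The interaction is a sequence of \emph{steps}.
In each step the verifier sends a question to one prover and receives an answer.
Messages lie in a set $\Sigma$ of bit strings of polynomial length.
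The order in which provers are addressed is determined by the input, but each question may depend on everything the verifier has seen.
Simultaneous rounds are a special case.
A \emph{phase} is a maximal run of steps addressed to the same team.

A problem is in $\MRG[k,r,m]$ if it has such a verifier, with parameters at most $k,r,m$, and polynomial-time computable thresholds $c,s$ with $c-s\geq1/\poly(n)$ such that:
\begin{description}
\item[Completeness.] On yes-instances some no-signaling strategy for Team Alice has acceptance probability at least $c$ against every no-signaling strategy for Team Bob.
\item[Soundness.] On no-instances some no-signaling strategy for Team Bob holds the acceptance probability to at most $s$ against every no-signaling strategy for Team Alice.
\end{description}

\subsection{Characterization of no-signaling strategies}

A strategy for a team specifies a joint distribution of all its answers for each choice of all its questions.
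It is \emph{no-signaling} if, for every choice of an initial segment of the steps of each prover, the distribution of the answers in those segments depends only on the questions in those segments.
For two provers and two rounds this is the definition of \cite{FF}.

A \emph{history} of a prover is an initial segment $x_1a_1\cdots x_ia_i$ of its questions and answers.
A \emph{node} $v$ consists of one history for each prover on the team, and $|v|$ is the total number of steps in it.
The empty node is $\emptyset$, and a \emph{leaf} is a node in which every prover has finished.
If prover $c$ is unfinished at $v$ then $v+(c,x,a)$ is obtained by appending $xa$ to its history.
For a function $F$ on nodes put
\[ \mar_{c,x}F(v)=\sum_a F\bigl(v+(c,x,a)\bigr). \]
Operators belonging to different provers commute.
Write $A(v)$ for the probability of the answers in $v$ given the questions in $v$.
The no-signaling strategies are then exactly the functions $A\geq0$ with
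\begin{equation}\label{eq:ns}
A(\emptyset)=1,\qquad \mar_{c,x}A(v)=A(v)\quad\text{for all $v$, $x$ and unfinished $c$.}
\end{equation}

\subsection{Min-max formalism}

By a \emph{game} we mean an interaction of $R$ steps between a randomized referee and two single players, Alice and Bob.
Each step $i$ is owned by one player.
That player's \emph{view} $I_i$ consists of his or her own earlier questions and answers and the current question.
The view determines a nonempty set of permitted answers in $\Sigma$, and the answer $a_i$ is drawn from this set according to a \emph{behavior} $\sigma_i(\cdot\mid I_i)$.

Let $\alpha$ and $\beta$ range over the complete transcripts of Alice and Bob.
Alice's \emph{strategy vector} $p$ has as its entry $p(\alpha)$ the product of her behavior probabilities along $\alpha$.
Bob's vector $q$ is defined in the same way.
The strategy vectors of each player form a compact convex set \cite{KMS}.
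Let $\pi(\alpha,\beta)$ be the probability that the referee asks the questions in $(\alpha,\beta)$ when given the answers in $(\alpha,\beta)$.
Let $V(\alpha,\beta)=\phi(\alpha,\beta)\pi(\alpha,\beta)$, with $0\le\phi\le1$, be the probability that it does so and accepts.
The \emph{play} $(\alpha,\beta)$ occurs with probability $\pi(\alpha,\beta)p(\alpha)q(\beta)$, and $\E_{p,q}$ denotes the resulting expectation.
Inequalities between vectors, and products of two vectors, are entrywise.

Every verifier defines a game, in which each team is merged into one player.
The transcripts of that player are the leaves of the team.
A no-signaling strategy $A$, restricted to the leaves, is a strategy vector, with behavior $A(v+(c,x,a))/A(v)$.
By the min-max theorem the verifier has an equilibrium value
\[ \lambda(V)=\max_A\min_B\inner{V}{A\otimes B}=\min_B\max_A\inner{V}{A\otimes B}, \]
where $A,B$ range over no-signaling strategies.

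\subsection{Parallel algorithms}\label{sec:parallel}

A \emph{parallel algorithm with run time $D$} is a family of fan-in-two circuits of size $2^{\poly(n)}$ and depth $D$ whose gates and wires can be computed in space $\poly(n)$.
If the input bits are also computable in polynomial space, an alternating machine can evaluate the circuit in time $D\cdot\poly(n)$ and polynomial space \cite{Ruzzo}.
It walks down from the output, guesses the description of each gate it meets, and checks each guess on a separate branch using $\cls{PSPACE}=\ALT[1]$.
Rational linear systems can be solved exactly in $\cls{NC}$ \cite{BCP}, and hence in run time $\poly(n)$ when they have size $2^{\poly(n)}$.

\section{A relaxed min-max problem with forfeits}\label{sec:relax}

In this section we define a min-max problem over ordinary strategy vectors and show that its value determines $\lambda(V)$.

\subsection{Definition of the relaxed problem}

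A \emph{formula} is a tree of sum gates and max gates whose inputs are coordinates of a nonnegative vector.
A coordinate may occur any number of times, including zero.
A \emph{constrained game} is a game together with a formula $N_A$ on vectors indexed by Alice's transcripts and a formula $N_B$ on vectors indexed by Bob's.
A pair $(p,y_A)$ is \emph{feasible} for Alice if $p$ is a strategy vector, $0\leq y_A\leq p$, and $N_A(y_A)\leq1$.
Feasible pairs $(q,y_B)$ for Bob are defined in the same way.
The payoff is
\[ U(p,y_A;q,y_B)=\inner{V}{p\otimes q}+\inner{\pi}{y_A\otimes q}-\inner{\pi}{p\otimes y_B}. \]
It is bilinear and the feasible sets are compact and convex, so the constrained game has a value $\mu=\max\min U=\min\max U$, with Alice maximizing.

A constrained game is \emph{explicit} if the following hold.
The number of steps, the message lengths, and the formula depths are $\poly(n)$.
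The formulas have size $2^{\poly(n)}$.
The entries of $\pi$ and $V$ have a common denominator of $\poly(n)$ bits.
All these data are computable in polynomial space.

\subsubsection*{Intuition}

Write $y_A=\rho_Ap$ and $y_B=\rho_Bq$, with $0\le\rho_A,\rho_B\le1$.
Then
\[ U=\E_{p,q}\bigl[\phi-(1-\rho_A)+(1-\rho_B)\bigr]. \]
So Alice keeps a fraction $\rho_A(\alpha)$ of each transcript and pays one unit for the part that she forfeits.
Only the part she keeps has to satisfy the constraint.
Note that exchanging the players and replacing $\phi$ by $1-\phi$ turns $U$ into $1-U$.

The formulas we need are as follows.
Extend a vector $z\geq0$ on the leaves of a team to all nodes in two ways: $z\up=z\dn=z$ on leaves, and elsewhere
\[ z\up(v)=\max_{c,x}\,\mar_{c,x}z\up(v),\qquad z\dn(v)=\min_{c,x}\,\mar_{c,x}z\dn(v). \]
Thus $z\up(\emptyset)$ and $z\dn(\emptyset)$ are the most and the least probability that an examiner can collect by questioning the provers adaptively, in any order.
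The map $z\mapsto z\up(\emptyset)$ is a formula of depth at most $2kr$ and size $2^{\poly(n)}$.
By \eqref{eq:ns} it equals $1$ on every no-signaling strategy.

\subsection{Equivalence with the original problem}

The following theorem rests on Lemmas~\ref{lem:two} and~\ref{lem:many}, which are proved in Section~\ref{sec:lemmas}.

\begin{theorem}[Rounding theorem]\label{thm:round}
Consider a verifier with parameters $k,r,m$.
\begin{enumerate}
\item If $k=2$, there is an explicit constrained game with at most $\min\{m,4r\}$ phases and value $\mu=\lambda(V)$.
\item For any $k\geq2$, put $C=(2k)^{kr}$ and $\nu=1/(2C+1)$.
There is an explicit constrained game with at most $6kr$ phases and value $\mu=\nu\lambda(V)+C\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both constructions are symmetric in the players, so it suffices to prove that $\mu$ is at most the stated value.
Let $B^\star$ be an optimal no-signaling strategy for Team Bob.

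For item 1 take the game defined by the verifier, with the formula $z\mapsto z\up(\emptyset)$ for each team.
It has at most $4r$ steps.
Let $(p,y_A)$ be feasible.
By Lemma~\ref{lem:two}, $y_A\leq A$ for some no-signaling $A$.
Bob responds with the feasible pair $(B^\star,B^\star)$.
Since $\phi-(1-\rho_A)\leq\phi\rho_A$, we get
$U\leq\inner{V}{y_A\otimes B^\star}\leq\inner{V}{A\otimes B^\star}\leq\lambda(V)$.

For item 2 the game has three consecutive parts.
\begin{itemize}
\item The \emph{main part} is the game defined by the verifier.
\item In the \emph{examination of Alice}, Bob names an unfinished prover $c$ of Team Alice and a question $x$, and Alice receives $(c,x)$ and answers.
This is repeated until a leaf of Team Alice is reached.
Bob is shown Alice's earlier answers.
The referee accepts with probability $1/2$.
\item The \emph{examination of Bob} is symmetric.
\end{itemize}
The referee selects one part to be played: the main part with probability $\nu$, and each examination with probability $C\nu$.
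Every question says which part was selected.
In the other two parts the questions say nothing else and have only one permitted answer.
There are at most $6kr$ steps.

A transcript of Alice from the main part or from her own examination determines a leaf of Team Alice.
Given $y_A$, let $z$ assign to each leaf the maximum of $y_A$ over the transcripts that determine it, and put $N_A(y_A)=z\up(\emptyset)$.
Define $N_B$ symmetrically.

Let $(p,y_A)$ be feasible and put $\zeta=1-z\dn(\emptyset)\geq0$.
By Lemma~\ref{lem:many}, $z\leq(1+C\zeta)A$ for some no-signaling $A$.
Let Bob answer according to $B^\star$ in the main part and in his own examination.
When he examines Alice, let him choose at each node a pair $(c,x)$ that attains the minimum defining $z\dn$.
His strategy vector $q$ satisfies $N_B(q)=1$, so $(q,q)$ is feasible.

Conditioned on the main part, the payoff is at most $\inner{V}{z\otimes B^\star}\leq\lambda(V)+C\zeta$, as in item 1.
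Conditioned on the examination of Alice, the expectation of $\rho_A$ is the sum of $y_A$ over the transcripts that Bob can reach.
This sum is at most $z\dn(\emptyset)$, so the payoff is at most $1/2-\zeta$.
Conditioned on the examination of Bob, the payoff is at most $1/2$.
Altogether
\[ U\leq\nu\bigl(\lambda(V)+C\zeta\bigr)+C\nu\bigl(\tfrac12-\zeta\bigr)+\tfrac12C\nu=\nu\lambda(V)+C\nu.\qedhere \]
\end{proof}

\subsection{Lemmas for the rounding theorem}\label{sec:lemmas}

The first lemma applies the one-round completion argument of \cite{Gut} at every node.

\begin{lemma}[Completion for two provers]\label{lem:two}
For a team of two provers, if $z\geq0$ and $z\up(\emptyset)\leq1$ then $z\leq A$ for some no-signaling $A$.
\end{lemma}

\begin{proof}
We define $A\geq z\up$ on nodes in order of size, starting with $A(\emptyset)=1$ and maintaining \eqref{eq:ns}.

Nodes in which only prover $c$ has a nonempty history fall into groups $v+(c,x,\cdot)$.
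The values of $z\up$ on such a group sum to at most $z\up(v)\leq A(v)$.
Define $A$ on the group by adding the shortfall to one of these values.

The other nodes fall into groups $v+(1,x,a)+(2,x',a')$, with $v,x,x'$ fixed.
Regard $z\up$ on a group as a matrix indexed by $(a,a')$.
Condition \eqref{eq:ns} requires row sums $A(v+(1,x,a))$ and column sums $A(v+(2,x',a'))$, and each of these two families has total $A(v)$.
By the definition of $z\up$ and the inductive hypothesis, the actual sums fall short by amounts $s_a\geq0$ and $s'_{a'}\geq0$.
The two families of shortfalls have the same total $s$.
If $s>0$, add $s_as'_{a'}/s$ to entry $(a,a')$.
The resulting matrix defines $A$ on the group.
\end{proof}

\begin{lemma}[Completion for many provers]\label{lem:many}
Consider a team of $k\geq2$ provers with $L$ steps in total.
If $z\geq0$ and $z\up(\emptyset)\leq1$ then, for some no-signaling $A$,
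\[ z\leq\bigl(1+(2k)^L(1-z\dn(\emptyset))\bigr)A. \]
\end{lemma}

\begin{proof}
Put $D=z\up-z\dn\geq0$.
From $\mar_{c,x}z\up\leq z\up$ and $\mar_{c,x}z\dn\geq z\dn$ we get $\mar_{c,x}D\leq D$.
Define
\[ D'(v)=(2k)^{L-|v|}D(v),\qquad Q=z\up+D'. \]
Then $Q=z$ on leaves, and $Q(\emptyset)$ is at most the factor in the statement.

Let $\partial_{c,x}F=F-\mar_{c,x}F$.
Fix a node $v$, a nonempty set $S$ of unfinished provers, and a question $x_c$ for each $c\in S$.
Write $\partial_S=\prod_{c\in S}\partial_{c,x_c}=\sum_{T\subseteq S}(-1)^{|T|}\mar_T$, where $\mar_T=\prod_{c\in T}\mar_{c,x_c}$.
We claim that $\partial_SQ(v)\geq0$.
Each $\mar_Tz\up(v)$ lies between $z\dn(v)$ and $z\up(v)$, so
$\partial_Sz\up(v)\geq-2^{|S|-1}D(v)$.
On the other hand, $0\le\mar_TD\leq D$ and $|S|\leq L-|v|$, so
\[
\partial_SD'(v)\geq(2k)^{L-|v|}\Bigl(2-\bigl(1+\tfrac1{2k}\bigr)^{|S|}\Bigr)D(v)
\geq\tfrac13(2k)^{|S|}D(v)\geq2^{|S|-1}D(v).
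\]
This proves the claim.

We now place all missing probability on a default answer $0$.
For a function $F$ of the history of prover $c$, with the other histories held fixed, define
\[
\Gamma_cF(x_1a_1\cdots x_ia_i)=F(x_1a_1\cdots x_ia_i)+\sum_{\substack{1\le j\leq i\\ a_j=\dots=a_i=0}}\partial_{c,x_j}F(x_1a_1\cdots x_{j-1}a_{j-1}).
\]
For a history $h$, only the answer $a=0$ contributes correction terms to $\sum_a\Gamma_cF(hxa)$.
This sum is therefore $\mar_{c,x}F(h)+\partial_{c,x}F(h)+(\Gamma_cF(h)-F(h))=\Gamma_cF(h)$.
The operators $\Gamma_c$ commute, so $P=\Gamma_1\cdots\Gamma_kQ$ satisfies $\mar_{c,x}P=P$ for all $c,x$.
Also $P(\emptyset)=Q(\emptyset)$.
Expanding the product writes $P-Q$ as a sum of values of the form $\partial_SQ$, so $P\geq Q\geq0$.
Take $A=P/P(\emptyset)$.
(If $P(\emptyset)=0$ then $z=0$ and any $A$ will do.)
\end{proof}

\section{A parallel algorithm with coupled multiplicative updates}\label{sec:alg}

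Section~\ref{sec:main-alg} approximates the value of a constrained game with the help of an oracle.
Section~\ref{sec:oracle} implements the oracle, and Section~\ref{sec:upper} deduces the upper bounds.

\subsection{The parallel algorithm}\label{sec:main-alg}

\begin{problem}[Value of a constrained game]\label{prob:value}
\ \\[1mm]
\begin{tabularx}{\textwidth}{lX}
\emph{Input:} & An explicit constrained game with $m$ phases and an accuracy $2^{-\poly(n)}\le\delta\le1$.\\
\emph{Oracle:} & Problem~\ref{prob:oracle}.\\
\emph{Output:} & A number within $\delta$ of $\mu$.
\end{tabularx}
\end{problem}

\begin{problem}[Near-optimal forfeit]\label{prob:oracle}
\ \\[1mm]
\begin{tabularx}{\textwidth}{lX}
\emph{Input:} & A formula $N$, vectors $0<p\leq1$ and $u\geq0$ with $\inner up=1$, and an accuracy $\varepsilon>0$.\\
\emph{Output:} & Vectors $0\leq\rho,\theta\leq1$ such that $N(\rho p)\leq1$, and such that
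$\inner uy\leq\inner u{\rho p}+\inner{\theta u}{\hat p-p}+\varepsilon$
whenever $0\leq y\leq\hat p$, $N(y)\leq1$ and $\inner u{\hat p}=1$.
\end{tabularx}
\end{problem}

Thus $\rho p$ is nearly the best part of $p$ to keep, and $\theta$ bounds the gain from changing $p$.

The algorithm appears in Figure~\ref{fig:alg} and uses the following notation.
Let $\sigma$ be positive behaviors for both players, with strategy vectors $p,q$.
The \emph{advantage} of a function $F$ on plays at step $i$ is
\[ \Adv_iF(I,a)=\E_{p,q}[F\mid I_i=I,\,a_i=a]-\E_{p,q}[F\mid I_i=I], \]
taken to be zero if $I$ cannot occur.
A \emph{direction} is a family of functions $\xi_i(I,a)$ with $\sum_a\sigma_i(a\mid I)\xi_i(I,a)=0$ for all $i,I$.
Advantages have this property.
We regard $\xi_i$ and $\sigma_i$ as functions on plays by evaluating them at $(I_i,a_i)$.
Let $\mathcal A$ and $\mathcal B$ be the sets of steps owned by Alice and Bob.
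Given weights $w_i$, put
\[ \ell=\sum_{i=1}^Rw_i\ln\sigma_i,\qquad S_A=\sum_{i\in\mathcal A}\xi_i,\qquad S_B=\sum_{i\in\mathcal B}\xi_i. \]
For reward functions $g_A,g_B$ on plays, the update direction is the solution $\xi$ of the linear system
\begin{equation}\label{eq:system}
w_i\xi_i=\Adv_i(g_A-S_B\,\ell)\quad(i\in\mathcal A),\qquad
w_i\xi_i=\Adv_i(g_B-S_A\,\ell)\quad(i\in\mathcal B).
\end{equation}

\begin{figure}[t]
\hrule
\begin{enumerate}
\item Let $\varepsilon$ be a small constant multiple of $\delta$.
For an integer $\Lambda$ define $K=4\Lambda R^2$, let $w_i=K^{2(m-j)}$ when step $i$ lies in phase $j$, and put
\[ W=\sum_iw_i,\qquad \eta=\frac{\varepsilon}{12R^2\Lambda W},\qquad T=\left\lceil\frac{\Lambda W}{\eta\varepsilon}\right\rceil. \]
Fix the least $\Lambda\geq3$ for which $|\Sigma|2^{-\Lambda}\leq\eta^2$.
Start from any behaviors $\sigma$ whose probabilities are positive multiples of $2^{-\Lambda}$.
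\item Repeat $T$ times:
\begin{enumerate}
\item Let $p,q$ be the strategy vectors of $\sigma$.
Call the oracle on $(N_A,p,\pi q,\varepsilon)$ to get $\rho_A,\theta_A$, and on $(N_B,q,\pi^{\mathsf T}p,\varepsilon)$ to get $\rho_B,\theta_B$.
Record the pairs $(p,\rho_Ap)$ and $(q,\rho_Bq)$.
\item Solve \eqref{eq:system} with $g_A=\phi+\theta_A-\rho_B$ and $g_B=1-\phi+\theta_B-\rho_A$.
\item Put $\sigma_i^+=\sigma_i(1+\eta\xi_i)$ for every $i$.
\item Round each entry of $(1-\eta^2)\sigma^+$ up to a multiple of $2^{-\Lambda}$.
At each view give the leftover probability to one permitted answer.
Call the result $\sigma^\circ$, and replace $\sigma$ by $\sigma^\circ$.
\end{enumerate}
\item Average the recorded pairs of each player and output $U$ at the two averages.
\end{enumerate}
\hrule
\caption{Algorithm for the value of a constrained game (Problem~\ref{prob:value}).}
\label{fig:alg}
\end{figure}

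\begin{proposition}\label{prop:alg}
The algorithm of Figure~\ref{fig:alg} solves Problem~\ref{prob:value}.
With unit cost for the oracle, its parallel run time is $n^{O(m)}/\delta^2$.
\end{proposition}

\begin{proof}
\emph{The system has a unique solution, and $|\xi_i|\leq6$.}
Throughout the algorithm $|\ln\sigma_i|\leq\Lambda$.
Let steps $i$ and $j$ belong to different players.
We claim that
\begin{equation}\label{eq:vanish}
\Adv_i(\xi_j\ln\sigma_h)=0\qquad\text{whenever }h<\max\{i,j\}.
\end{equation}
If $j>i$, this holds because $\xi_j$ has mean zero given everything that precedes the answer $a_j$.
If $i>j$, then $\xi_j\ln\sigma_h$ is determined before $a_i$ is drawn, and given $I_i$ the answer $a_i$ is independent of the past.

The weights are nonincreasing, and $i,j$ lie in different phases.
Since $\|\Adv_iF\|_\infty\leq2\|F\|_\infty$, it follows from \eqref{eq:vanish} that
\[ \|\Adv_i(\xi_j\ell)\|_\infty\leq2\Lambda R\min\{w_i,w_j\}\|\xi_j\|_\infty\leq\frac{2\Lambda R}{K}\sqrt{w_iw_j}\,\|\xi_j\|_\infty. \]
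Give the space of directions the norm $\|\xi\|=\max_i\sqrt{w_i}\,\|\xi_i\|_\infty$.
After division by $w_i$, the system reads $\xi=\xi^0-J\xi$, where $J$ is a linear map on directions of norm at most $2\Lambda R^2/K=1/2$.
The rewards lie in $[-1,2]$ and $w_i\geq1$, so $\|\xi^0\|\leq3$.
Hence there is a unique solution, and $\|\xi\|\leq6$.

In particular $|\eta\xi_i|\leq1/(2R)$, so $\sigma^+$ is a behavior with $|\ln\sigma_i^+|\leq\Lambda$.
The leftover in step 2(d) is nonnegative because $|\Sigma|2^{-\Lambda}\leq\eta^2$.

\medskip
\emph{A potential function.}
Fix arbitrary strategy vectors $\hat p,\hat q$, and define
\begin{align*}
\Phi(\sigma)&=\E_{\hat p,q}[\ell]+\E_{p,\hat q}[\ell]-\E_{p,q}[\ell],\\
\Reg&=(\E_{\hat p,q}-\E_{p,q})[g_A]+(\E_{p,\hat q}-\E_{p,q})[g_B].
\end{align*}
As $-\Lambda W\leq\ell\leq0$, we have $|\Phi|\leq2\Lambda W$.
We will show that in each iteration
\begin{equation}\label{eq:progress}
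\Phi(\sigma^\circ)-\Phi(\sigma)\geq\eta\Reg-O(\eta^2R^2\Lambda W).
\end{equation}
The constants hidden in \eqref{eq:progress} and in its proof are absolute.

We need the performance difference identity: for every function $F$ on plays,
\begin{equation}\label{eq:pd}
(\E_{\hat p,q}-\E_{p,q})[F]=\sum_{i\in\mathcal A}\E_{\hat p,q}[\Adv_iF].
\end{equation}
To see this, let Alice follow $\hat p$ through step $i\in\mathcal A$ and $p$ afterwards.
The distribution of the play given $(I_i,a_i)$ does not depend on her behavior through step $i$.
So the expectation of $F$ is $\E_{\hat p,q}\E_{p,q}[F\mid I_i,a_i]$.
If she switches to $p$ just before step $i$ instead, it is $\E_{\hat p,q}\E_{p,q}[F\mid I_i]$.
The differences telescope to \eqref{eq:pd}.

Consider the passage from $\sigma$ to $\sigma^+$.
On every play, $p$, $q$ and their product are multiplied by $1+\eta S_A$, $1+\eta S_B$ and $1+\eta(S_A+S_B)$, each up to an additive $O(\eta^2R^2)$.
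Moreover $\ell^+=\ell+\eta\sum_iw_i\xi_i+O(\eta^2W)$.
Each $\xi_i$ has mean zero whenever the owner of step $i$ follows $\sigma$.
Up to $O(\eta^2R^2\Lambda W)$, the difference $\Phi(\sigma^+)-\Phi(\sigma)$ is therefore $\eta$ times
\[
\sum_{i\in\mathcal A}\E_{\hat p,q}[w_i\xi_i]+(\E_{\hat p,q}-\E_{p,q})[S_B\ell]
\;+\;\sum_{i\in\mathcal B}\E_{p,\hat q}[w_i\xi_i]+(\E_{p,\hat q}-\E_{p,q})[S_A\ell].
\]
By \eqref{eq:system} and \eqref{eq:pd} the first sum equals $(\E_{\hat p,q}-\E_{p,q})[g_A-S_B\ell]$, and the second sum is handled symmetrically.
The terms involving $\ell$ cancel, and the expression equals $\Reg$.

Now consider the passage from $\sigma^+$ to $\sigma^\circ\geq(1-\eta^2)\sigma^+$.
Each of the three distributions on plays moves by at most $\eta^2R$ in total variation.
At a cost of $3\eta^2R\Lambda W$ we may therefore evaluate $\ell^\circ$ under the distributions belonging to $\sigma^+$.
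For the two positive terms of $\Phi$, use the pointwise bound $\ell^\circ\geq\ell^+-2\eta^2W$.
For the negative term, use $\E_{p^+,q^+}[\ell^\circ]\leq\E_{p^+,q^+}[\ell^+]$, which is the nonnegativity of relative entropy at each view.
This proves \eqref{eq:progress}.
Summing over the iterations, the average of $\Reg$ is at most
\[ \frac{4\Lambda W}{\eta T}+O(\eta R^2\Lambda W)=O(\varepsilon). \]

\medskip
\emph{Correctness.}
Let $(\hat p,y_A)$ and $(\hat q,y_B)$ be feasible.
In any iteration, let $U_0$ be the payoff at the two recorded pairs.
The guarantee of the oracle gives
\[
U(\hat p,y_A;q,\rho_Bq)=\E_{\hat p,q}[\phi-\rho_B]+\inner{\pi q}{y_A}\leq U_0+(\E_{\hat p,q}-\E_{p,q})[g_A]+\varepsilon.
\]
Symmetrically, $U(p,\rho_Ap;\hat q,y_B)\geq U_0-(\E_{p,\hat q}-\E_{p,q})[g_B]-\varepsilon$.
Subtract, and average over the iterations.
The best payoff for Alice against Bob's average pair exceeds the worst payoff for Alice's average pair by at most $O(\varepsilon)\leq\delta$.
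Both $\mu$ and the output lie between these two numbers.

\medskip
\emph{Run time.}
The condition on $\Lambda$ has the form $\Lambda\geq\log_2|\Sigma|+O(m\log(2\Lambda R)+\log(1/\varepsilon))$, so $\Lambda=\poly(n)$.
Hence $W=n^{O(m)}$ and $T=n^{O(m)}/\delta^2$.
Apart from the oracle calls, an iteration consists of rational arithmetic and the solution of one linear system, and takes run time $\poly(n)$.
Step 2(d) keeps bit lengths from growing between iterations.
\end{proof}

\subsection{Implementation of the oracle}\label{sec:oracle}

\begin{proposition}\label{prop:oracle}
Suppose that $N$ has depth $\poly(n)$ and size $2^{\poly(n)}$, and that $p,u$ have $2^{\poly(n)}$ entries of $\poly(n)$ bits each.
For $\varepsilon\geq2^{-\poly(n)}$, Problem~\ref{prob:oracle} can be solved in parallel run time $\poly(n,1/\varepsilon)$.
\end{proposition}

\begin{proof}
It suffices to achieve error $O(\varepsilon)$, and we may assume that $1/\varepsilon$ is an integer that is at least $10$.

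\medskip
\emph{Smoothing.}
Consider the formula $H_0(y,y')=\max\{N(y),\max_\alpha y'_\alpha/p_\alpha\}$, with $M$ input occurrences and depth $h$.
Put $s=\lceil(\ln M)/\varepsilon\rceil$ and $\eta=\varepsilon/(sh)$.
Obtain $H$ from $H_0$ by replacing every max gate with the $\ell_s$ norm of its children.
By induction on the tree, a gate with $M'$ inputs below it grows by a factor between $1$ and $(M')^{1/s}$.
So $H_0\leq H\leq e^\varepsilon H_0$.

The function $H$ is monotone, convex, and homogeneous of degree one.
For $z>0$ write $H(z)=H(z,z)$, and let $(a(z),b(z))$ be the gradient of $H$ at $(z,z)$.
Convexity and homogeneity give $\inner{a(z)}y+\inner{b(z)}{y'}\leq H(y,y')$.
In particular,
\begin{equation}\label{eq:dual}
\inner{a(z)}y+\inner{b(z)}p\leq e^\varepsilon\qquad\text{whenever }y\geq0\text{ and }N(y)\leq1.
\end{equation}
By the chain rule, each entry of the gradient is a nonnegative combination of products of at most $h$ factors $(\text{child}/\text{gate})^{s-1}$.
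If $z\leq z'\leq(1+\eta)z$, every gate grows by a factor in $[1,1+\eta]$.
So each entry of the gradient grows by a factor of at most $(1+\eta)^{sh}\leq e^\varepsilon$.
By convexity,
\begin{equation}\label{eq:smooth}
H(z')-H(z)\leq e^\varepsilon\inner{a(z)+b(z)}{z'-z}.
\end{equation}

\medskip
\emph{Trials.}
Put $T_0=\lceil\log_{1+\eta}(2M/\varepsilon)\rceil$.
For each price $\kappa\in\{\varepsilon,2\varepsilon,\dots,2\}$, start from $z=\varepsilon p/M$, so that $H(z)\leq\varepsilon$, and repeat the following $T_0/\varepsilon$ times.
If $H(z)\geq1$, stop with \emph{success}.
Otherwise multiply by $1+\eta$ every coordinate $z_\alpha$ for which $\kappa\bigl(a(z)+b(z)\bigr)_\alpha<u_\alpha$.
A trial that never stops with success \emph{fails}.

Suppose the trial succeeds.
Summing \eqref{eq:smooth} over its updates gives $\inner uz\geq\kappa e^{-\varepsilon}(H(z)-\varepsilon)$.
Define $\rho$ by $\rho p=z/H(z)$.
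Then $\rho\leq1$, $N(\rho p)\leq1$, and
\begin{equation}\label{eq:success}
\inner u{\rho p}\geq\kappa(1-2\varepsilon).
\end{equation}

Suppose the trial fails.
A coordinate is multiplied only while $z_\alpha/p_\alpha\leq H(z)<1$, and so at most $T_0$ times.
The averages $\bar a,\bar b$ of the gradients over the repetitions therefore satisfy $u\leq\kappa'(\bar a+\bar b)$, where $\kappa'=\kappa/(1-\varepsilon)$.
Choose $0\le\theta\le1$ so that $\theta u=\min\{u,\kappa'\bar b\}$.
Then $u\leq\kappa'\bar a+\theta u$.
For $0\leq y\leq\hat p$ with $N(y)\leq1$, inequality \eqref{eq:dual} gives
\begin{equation}\label{eq:failure}
\inner uy\leq\kappa'\bigl(e^\varepsilon-\inner{\bar b}p\bigr)+\inner{\theta u}{\hat p}\leq\kappa'e^\varepsilon+\inner{\theta u}{\hat p-p}.
\end{equation}

Since $\inner up=1$, inequality \eqref{eq:success} shows that the price $2$ fails.
Let $\kappa$ be the least price that fails.
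Take $\theta$ from that trial, and $\rho$ from the trial at $\kappa-\varepsilon$ (or $\rho=0$ if $\kappa=\varepsilon$).
Then \eqref{eq:success} and \eqref{eq:failure} give the required inequality with error $O(\varepsilon)$.

\medskip
\emph{Precision and run time.}
Store each $z_\alpha$ by the number of times it has been multiplied.
All gate values and nonzero gradient entries have logarithms of absolute value $\poly(n,1/\varepsilon)$, and they are computed without subtraction.
So $H(z),a(z),b(z)$ can be found within a factor $e^{\pm\varepsilon}$ in run time $\poly(n,1/\varepsilon)$.
If the comparisons use these approximations then updates occur only while $H(z)<2$, which the choice of $T_0$ allows.
The other estimates change by factors $e^{O(\varepsilon)}$.
Finally, replace $\rho$ and $\theta$ by multiples of $\varepsilon$ in $[0,1]$ that are within $O(\varepsilon)$ of them, rounding $\rho$ downward.
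This costs $O(\varepsilon)$ because $\inner up=\inner u{\hat p}=1$.
Each trial has $T_0/\varepsilon=\poly(n,1/\varepsilon)$ repetitions.
\end{proof}

\subsection{Containment in $\ALT[d]$}\label{sec:upper}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
It suffices to approximate $\lambda(V)$ within $(c-s)/3$.
By Propositions~\ref{prop:alg} and~\ref{prop:oracle}, the value of an explicit constrained game with $m'$ phases can be found within $\delta$ in parallel run time $n^{O(m')}\poly(1/\delta)$.
Apply this to the game given by Theorem~\ref{thm:round}.
For $k=2$ we have $m'\leq\min\{m,4r\}$, and we take $\delta=(c-s)/3$.
For $k\geq3$ we have $m'\leq6kr$, and we take $\delta=\nu(c-s)/3=n^{-O(kr)}$.
In both cases the run time is $n^{O(d)}$.
By Section~\ref{sec:parallel} the problem is in $\ALT[d]$.
\end{proof}

\section{Matching lower bounds}\label{sec:lower}

In Sections~\ref{sec:poly}--\ref{sec:three} we fix any polynomially bounded, efficiently computable function $d\geq1$ and a problem in $\ALT[d]$.
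We give two protocols for it, both built on the same test.

\subsection{Arithmetization}\label{sec:poly}

The following lemma is the standard degree reduction of Shen \cite{Shen}, arranged as a sequence of polynomials as in \cite{TV}.

\begin{lemma}\label{lem:poly}
There are polynomially bounded integers $b,s,e,\Delta$ with the following property.
Put $M=b^d$.
For every input and every field $\F$ of characteristic two and size $2^{\poly(n)}$, there are polynomials $f_0,\dots,f_M\colon\F^s\to\F$ of degree at most $\Delta$ such that:
\begin{enumerate}
\item $f_0$ is computable in polynomial time, and $f_M$ is the constant $1$ on yes-instances and $0$ on no-instances;
\item for polynomial-time maps $\Rec$ and $y_1,\dots,y_e$, the latter independent of $t$,
\[ f_{t+1}(u)=\Rec\bigl(t,u,f_t(y_1(u)),\dots,f_t(y_e(u))\bigr). \]
\end{enumerate}
\end{lemma}

\begin{proof}
At the cost of a polynomial factor in time, the alternating machine has one tape and each configuration has two successors.
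A halting configuration is its own successor.
Encode a configuration by $s=\poly(n)$ indicator bits, one for each cell and each possible content of that cell, where the content includes the state if the head is there.
Each bit of a successor depends on $O(1)$ bits, so the successor maps extend to polynomial maps $\mathrm{next}_0,\mathrm{next}_1$ of constant degree.
The indicators $\mathrm{acc}$ of an accepting state and $\mathrm{ex}$ of an existential state are linear forms.

Start with $f_0=\mathrm{acc}$.
For each time step of the machine, first replace the current polynomial $f$ by
\[ F_0F_1+\mathrm{ex}\cdot(F_0+F_1),\qquad F_j=f\circ\mathrm{next}_j. \]
Then, for $i=1,\dots,s$, replace $f$ by $(1-u_i)f(u|_{u_i=0})+u_if(u|_{u_i=1})$.
These $s$ replacements preserve values on Boolean points, do not increase the degree, and end with a multilinear polynomial.
So all degrees are $O(s)$.
After $j$ time steps, the value at a configuration says whether it accepts within time $j$.

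Once the time bound $n^{O(d)}$ is reached, put $f_{t+1}(u)=f_t(u^0)$ for all remaining $t$, where $u^0$ is the initial configuration.
A sufficiently large polynomial $b$ makes $b^d$ exceed the number of earlier replacements.
The maps $y_j$ are the two successor maps, the $2s$ substitutions, and the constant map $u^0$.
\end{proof}

\subsection{A search test}\label{sec:search}

The test has \emph{stages} $i=3,\dots,Z$, where $Z=3d+1$.
Choose $\F$ so large that
\begin{equation}\label{eq:field}
MZ(b+1)\cdot\frac{2\Delta(e+1)}{|\F|-e}\leq\frac14,
\end{equation}
and fix distinct $\chi_1,\dots,\chi_e\in\F$.
The \emph{coins} $\omega$ of the test are independent uniform points $u_2,\dots,u_{Z+1}\in\F^s$ and, for each stage, an independent uniform pair of distinct elements $\tau_i,\tau'_i\in\F\setminus\{\chi_1,\dots,\chi_e\}$.
Let $\gamma_i\colon\F\to\F^s$ be the curve of degree at most $e+1$ with
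\[ \gamma_i(\chi_j)=y_j(u_{i-1})\quad(1\leq j\leq e),\qquad\gamma_i(\tau_i)=u_i,\qquad\gamma_i(\tau'_i)=u_{i+1}. \]

Each stage has a \emph{list} $T_i\subseteq\{0,\dots,M\}$ of at most $b+1$ indices.
It also has a \emph{reply}, consisting of a univariate polynomial $G_{i,t}$ of degree at most $\Delta(e+1)$ for each $t\in T_i$.
Call $G_{i,t}$ \emph{true} if it equals $f_t\circ\gamma_i$, and \emph{false} otherwise.
The test makes each of the following checks whenever the polynomials in it are present:
\begin{align}
&G_{i,0}(\tau_i)=f_0(u_i),\qquad G_{i,M}(\tau_i)=1,\label{eq:c1}\\
&G_{i,t}(\tau'_i)=G_{i+1,t}(\tau_{i+1}),\label{eq:c2}\\
&G_{i,t+1}(\tau_i)=\Rec\bigl(t,u_i,G_{i+1,t}(\chi_1),\dots,G_{i+1,t}(\chi_e)\bigr).\label{eq:c3}
\end{align}
On a yes-instance, true replies pass all checks, whatever the lists and the coins.

On a no-instance the lists should follow the \emph{search rule}.
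Stages $3j,3j+1,3j+2$ use the same list, and $T_3=\{0,M/b,2M/b,\dots,M\}$.
For $j<d$, let $t<t'$ be the first two neighbors in $T_{3j}$ with $G_{3j,t}$ true and $G_{3j,t'}$ false, or the first two elements if there are no such neighbors.
Then $T_{3j+3}$ consists of the $b+1$ equally spaced integers from $t$ to $t'$.
Under this rule $T_i$ depends only on the stages up to $i-3$, and at most $M$ sequences of lists can occur.

\begin{lemma}\label{lem:search}
Suppose a no-signaling team is asked questions determined by $\omega$, the lists, and randomness independent of $\omega$.
Suppose that for each stage $i$ the reply is determined by initial segments, of prescribed lengths, of the provers' histories.
Suppose also that, for fixed lists, the questions in these segments depend on $\omega$ only through $\gamma_i$ and the curves $\gamma_j$ with $j\leq i-2$.
If the lists follow the search rule on a no-instance, then all checks pass with probability at most $1/4$.
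\end{lemma}

\begin{proof}
Call $G_{i,t}$ \emph{lucky} if it is false but agrees with $f_t\circ\gamma_i$ at $\tau_i$ or at $\tau'_i$.
Suppose that all checks pass and no polynomial is lucky.
By \eqref{eq:c1}, $G_{3,0}$ is true and $G_{3,M}$ is false.
Both sides of \eqref{eq:c2} are claimed values of $f_t(u_{i+1})$.
So for $t\in T_i\cap T_{i+1}$, the polynomial $G_{i,t}$ is true exactly when $G_{i+1,t}$ is.
By induction, at each stage $3j$ the first polynomial is true and the last is false.
The list $T_{3d}$ consists of consecutive integers, so for some $t$ the polynomial $G_{3d,t}$ is true and $G_{3d,t+1}$ is false.
Then $G_{3d+1,t}$ is true, and \eqref{eq:c3} makes $G_{3d,t+1}$ lucky.
This is a contradiction, so it remains to bound the probability of a lucky polynomial.

First let the lists be fixed in advance.
Condition on $u_2,\dots,u_{i-1}$ and on all the pairs $(\tau_j,\tau'_j)$.
The curves $\gamma_j$ with $j\leq i-2$ are then fixed.
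Because $u_i,u_{i+1}$ are uniform, $\gamma_i$ is uniform among the curves with the prescribed values at $\chi_1,\dots,\chi_e$.
Hence $(\tau_i,\tau'_i)$ is independent of $\gamma_i$ and these earlier curves taken together.
By the no-signaling condition it is also independent of $\gamma_i$ and the reply at stage $i$ taken together.
A false polynomial agrees with the true one in at most $\Delta(e+1)$ places.
So each $G_{i,t}$ is lucky with probability at most $2\Delta(e+1)/(|\F|-e)$.

Now let the lists follow the search rule, and let $A$ be the team's strategy.
Fix $\omega$ and the other randomness.
A leaf $v$ that can occur does so with probability $A(v)$.
It occurs with the same probability when its sequence of lists is fixed in advance.
So the probability of a lucky polynomial is at most the sum of the corresponding probabilities over the at most $M$ fixed sequences.
By \eqref{eq:field} this sum is at most $1/4$.
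\end{proof}

\subsection{Competing teams of two provers}

\begin{proposition}\label{prop:two}
$\ALT[d]\subseteq\MRG[2,2d,2d]$, with completeness $1$ and soundness $1/4$.
\end{proposition}

\begin{proof}
The verifier runs the test and accepts if all checks pass.
Before each stage $3j$ it shows the earlier curves and replies to one prover of Team Bob, who names the next list.
In stage $i$ it sends $(T_i,\gamma_i)$ to the first prover of Team Alice if $i$ is odd, and to the second if $i$ is even.
That prover gives the reply.
There are $2d$ phases and at most $2d$ questions per prover.
On yes-instances Team Alice gives true replies.
On no-instances Team Bob follows the search rule, and Lemma~\ref{lem:search} applies.
\end{proof}

\subsection{One team of three provers}\label{sec:three}

We now dispense with Team Bob.
The lists will be secret-shared among three provers, and each of the verifier's checks will involve only two of them.
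No two provers can then tell whether the lists are random or follow the search rule.
The pairwise checks come from the next lemma, a variant of the decomposition in \cite{GMO}.
Indices $c$ are taken modulo $3$.

\begin{lemma}\label{lem:mpc}
Let $\mathcal C(w_1,w_2,w_3)$ be a Boolean circuit of polynomial size.
There are three polynomial-time predicates $P_c(w_c,z_c,w_{c+1},z_{c+1})$, where the strings $z_c$ have polynomial length, such that:
\begin{enumerate}
\item If $\mathcal C(w)=0$, every triple $(z_1,z_2,z_3)$ violates some predicate.
\item For each $w$ with $\mathcal C(w)=1$ there is a distribution on triples that satisfy all three predicates.
Under it, the distribution of $(z_c)_{c\in S}$ depends only on $(w_c)_{c\in S}$ whenever $|S|\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use NAND gates and work modulo $2$.
Each wire $g$ has three shares $g_1,g_2,g_3$.
For a bit of $w_c$, share $c$ is the bit itself and the other two shares are $0$.
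The shares of the output gate are $1,1,1$.
The string $z_c$ lists $g_c$ for every other gate, and a bit $\rho_c^g$ for every gate.
The predicate $P_c$ says that each gate $g$, with inputs $g'$ and $g''$, satisfies
\begin{equation}\label{eq:mpc}
g_c=1+g'_cg''_c+g'_{c+1}g''_c+g'_cg''_{c+1}+\rho^g_c+\rho^g_{c+1}.
\end{equation}
The three equations sum to $\sum_cg_c=1+(\sum_cg'_c)(\sum_cg''_c)$.
So if all predicates hold, the shares of each wire sum to its value, and $\mathcal C(w)=1$.

Conversely, let $\mathcal C(w)=1$.
Choose the shares of each non-output gate uniformly subject to having the correct sum.
For each gate the three equations \eqref{eq:mpc} then have exactly two solutions $\rho^g$, which are complementary.
Choose one at random.
The string $z_c$ is uniform.
In the pair $(z_c,z_{c+1})$, the listed shares and the bits $\rho^g_c$ are uniform and independent.
The bits $\rho^g_{c+1}$ are determined from these and $w_c,w_{c+1}$ by \eqref{eq:mpc}.
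\end{proof}

\begin{proposition}\label{prop:three}
Every problem in $\ALT[d]$ has a protocol with one team of three provers, $3d+2$ rounds, completeness $1$, and soundness $3/4$, in which all questions are chosen in advance.
\end{proposition}

\begin{proof}
Fix encodings of lists, curves, and replies in which every string of the right length encodes something.
The \emph{owner} of stage $i$ is prover $1$ if $i$ is odd and prover $2$ if $i$ is even.
The verifier chooses $\omega$.
Each stage $i$ contributes the following messages.
\begin{itemize}
\item In round $i-2$ each prover receives an independent uniform string.
The XOR of the three strings encodes $T_i$.
The two provers who do not own the stage each return a share of the reply.
\item In round $i$ the owner receives $\gamma_i$ and returns the third share.
The XOR of the three shares encodes the reply.
\end{itemize}
In round $Z+1$, prover $3$ receives $\omega$ and each prover $c$ returns a string $z_c$.
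Let $w_c$ be the complete history of prover $c$ without $z_c$.
Let $\mathcal C(w)=0$ exactly when the last question of prover $3$ is a valid choice of coins, the curves in $w$ are those determined by these coins, and one of the checks \eqref{eq:c1}--\eqref{eq:c3} fails.
The verifier accepts if the three predicates of Lemma~\ref{lem:mpc} hold.

\medskip
\emph{Completeness.}
Given arbitrary questions, the provers choose the shares of each reply independently and uniformly, subject to their XOR being a fixed encoding of the true reply.
Then $\mathcal C(w)=1$, and they draw $(z_1,z_2,z_3)$ as in Lemma~\ref{lem:mpc}.
The verifier always accepts.

To see that this strategy is no-signaling, fix an initial segment for each prover.
If the segments contain all three shares of a reply, they also contain the questions that determine its list and curve.
If they do not, the shares they contain are uniform.
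Let $S$ be the set of provers whose segments include round $Z+1$.
If $|S|=3$, the segments contain all the questions.
Otherwise the conditional distribution of $(z_c)_{c\in S}$ given $w$ depends only on $(w_c)_{c\in S}$, which lies within the segments.

\medskip
\emph{Soundness.}
Fix a no-instance and a no-signaling strategy $A$.
Consider a second experiment, in which the three strings of round $i-2$ are uniform subject to their XOR being a fixed encoding of the list $T_i$ given by the search rule.
This is possible because the replies of the stages up to $i-3$ are complete by then.
The reply at stage $i$ is determined by $i$ rounds of the owner and $i-2$ rounds of the others.
These contain neither $\omega$ nor $\gamma_{i-1}$ nor any curve after $\gamma_i$.
By Lemma~\ref{lem:search}, $\mathcal C(w)=0$ with probability at least $3/4$.
So some fixed predicate $P_c$ fails with probability at least $1/4$ in the second experiment.

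We claim that the histories of provers $c$ and $c+1$ have the same joint distribution in the two experiments.
In both, we may choose $\omega$ and the uniform strings for these two provers in advance.
In the real protocol choose the third prover's strings in advance too.
In the second experiment they are dictated by the lists.
Fix these choices, and fix complete histories $h_c,h_{c+1}$ consistent with them.
In either experiment, each question to the third prover is now a function of its own earlier answers.
Sum $A$ over its answers, from last to first, using \eqref{eq:ns}.
In both cases the probability of $h_c,h_{c+1}$ is the value of $A$ at the node with these two histories and an empty third history.
This proves the claim, so the real verifier rejects with probability at least $1/4$.
\end{proof}

\subsection{Trading rounds for provers}

\begin{lemma}\label{lem:split}
Consider a protocol with one team of three provers and at most $gr$ rounds, in which all questions are chosen in advance.
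There is a protocol with one team of $3g$ provers and $r$ rounds that has the same optimal acceptance probability.
\end{lemma}

\begin{proof}
Add dummy rounds so that there are exactly $gr$.
Replace prover $c$ by provers $(c,1),\dots,(c,g)$, where $(c,j)$ receives the $j$th block of $r$ questions.
With its last answer, $(c,j)$ also sends a pad $X_{c,j,j'}$, as long as $r$ answers, for each $j'>j$.
The verifier decodes the answers of $(c,j')$ by XOR with $\bigoplus_{j<j'}X_{c,j,j'}$, and decides as before.

An initial segment of the decoded history of $c$ is determined by initial segments of the new provers that contain the same questions.
So every no-signaling strategy for the new protocol decodes to a no-signaling strategy for the old one.

Conversely, given a no-signaling strategy for the old protocol, choose all pads uniformly and independently, and let the decoded answers follow that strategy.
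Fix initial segments for the new provers.
For each $c$, let $(c,j)$ be the first prover whose segment is incomplete, if there is one.
For $j'>j$ the pad $X_{c,j,j'}$ lies outside the segments, so the answers of $(c,j')$ are uniform and independent of everything else in them.
What remains is a function of uniform pads and of initial segments of the three decoded histories.
The questions of those decoded segments all lie within the chosen segments.
So the new strategy is no-signaling.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Let $d$ be as in the theorem, and take a problem in $\ALT[d]$.
Restricted to input lengths with $d\leq25$, the problem is in $\cls{PSPACE}$.
On these lengths we use the theorem of \cite{IKM} that $\cls{PSPACE}$ has two-prover one-round protocols with perfect completeness and exponentially small no-signaling soundness error.

On the other lengths, we use the fact that changing $d$ by a constant factor does not change $\ALT[d]$.
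If $k=2$, apply Proposition~\ref{prop:two} with $\lfloor d/2\rfloor$ in place of $d$.
If $k\geq3$, put $g=\lfloor k/3\rfloor\geq k/5$, so that $gr>5$.
Apply Proposition~\ref{prop:three} with $\lfloor(gr-2)/3\rfloor\geq kr/35$ in place of $d$, and then apply Lemma~\ref{lem:split}.
\end{proof}

\section{Further questions, limitations of these results}

Theorem~\ref{thm:main} leaves no gap in the parameters $k\geq2$, $r$, and $m$.
It does not address the following variations of the model.
\begin{description}
\item[Classical honest provers.]
In Proposition~\ref{prop:three} the provers return shares of a reply to a list that none of them knows.
We do not know whether the lower bound $\ALT[kr]$ holds over the whole range when the honest provers must be classical.

\item[Very small error.]
The protocols for $k\geq3$ have constant soundness error.
By \cite{HK}, one-round protocols with $k=O(\sqrt{\log n})$ and negligible error decide only problems in $\cls{PSPACE}$.
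So the error in those protocols cannot be made negligible, with $k$ and $r=1$ unchanged, unless $\ALT[k]=\cls{PSPACE}$.
We have not determined the exact tradeoff between error and power.

\item[Uneven teams.]
The upper bound for $k\geq3$ depends only on the total number of questions, while the lower bound spreads the questions evenly.
Teams in which a few provers answer nearly all the questions might be weaker.
\end{description}

\begin{thebibliography}{99}
\small
\bibitem{AHK} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing} 8, 2012.
\bibitem{BCP} A.~Borodin, S.~Cook, and N.~Pippenger. Parallel computation for well-endowed rings and space-bounded probabilistic machines. \emph{Information and Control} 58, 1983.
\bibitem{BJB} N.~Burch, M.~Johanson, and M.~Bowling. Solving imperfect information games using decomposition. \emph{AAAI}, 2014. arXiv:1303.4441.
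\bibitem{CKS} A.~Chandra, D.~Kozen, and L.~Stockmeyer. Alternation. \emph{J.~ACM} 28, 1981.
\bibitem{FF} S.~Fehr and M.~Fillinger. Multi-prover commitments against non-signaling attacks. \emph{CRYPTO}, 2015. arXiv:1505.03040.
\bibitem{FK} U.~Feige and J.~Kilian. Making games short. \emph{STOC}, 1997.
\bibitem{GMO} I.~Giacomelli, J.~Madsen, and C.~Orlandi. ZKBoo: faster zero-knowledge for Boolean circuits. \emph{USENIX Security}, 2016.
\bibitem{Gut} G.~Gutoski. Interactive proofs with competing teams of no-signaling provers. arXiv:1012.0821, 2010.
\bibitem{GW} G.~Gutoski and X.~Wu. Parallel approximation of min-max problems. \emph{Computational Complexity} 22, 2013. arXiv:1011.2787.
\bibitem{HW} M.~Herbster and M.~Warmuth. Tracking the best expert. \emph{Machine Learning} 32, 1998.
\bibitem{HGPS} S.~Hoda, A.~Gilpin, J.~Pe\~na, and T.~Sandholm. Smoothing techniques for computing Nash equilibria of sequential games. \emph{Mathematics of Operations Research} 35, 2010.
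\bibitem{HK} D.~Holden and Y.~Kalai. Non-signaling proofs with $O(\sqrt{\log n})$ provers are in PSPACE. \emph{STOC}, 2020. arXiv:1910.02590.
\bibitem{IKOS} Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky, and A.~Sahai. Zero-knowledge from secure multiparty computation. \emph{STOC}, 2007.
\bibitem{Ito} T.~Ito. Polynomial-space approximation of no-signaling provers. \emph{ICALP}, 2010. arXiv:0908.2363.
\bibitem{IKM} T.~Ito, H.~Kobayashi, and K.~Matsumoto. Oracularization and two-prover one-round interactive proofs against nonlocal strategies. \emph{CCC}, 2009. arXiv:0810.0693.
\bibitem{KL} S.~Kakade and J.~Langford. Approximately optimal approximate reinforcement learning. \emph{ICML}, 2002.
\bibitem{KRR} Y.~Kalai, R.~Raz, and R.~Rothblum. How to delegate computations: the power of no-signaling proofs. \emph{STOC}, 2014.
\bibitem{Kent} A.~Kent. Unconditionally secure bit commitment. \emph{Physical Review Letters} 83, 1999.
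\bibitem{KMS} D.~Koller, N.~Megiddo, and B.~von Stengel. Fast algorithms for finding randomized strategies in game trees. \emph{STOC}, 1994.
\bibitem{LW} C.~Lancien and A.~Winter. Parallel repetition and concentration for (sub-)no-signalling games via a flexible constrained de Finetti reduction. \emph{Chicago J.~Theoretical Computer Science}, 2016.
\bibitem{LN} M.~Luby and N.~Nisan. A parallel approximation algorithm for positive linear programming. \emph{STOC}, 1993.
\bibitem{LFKN} C.~Lund, L.~Fortnow, H.~Karloff, and N.~Nisan. Algebraic methods for interactive proof systems. \emph{J.~ACM} 39, 1992.
\bibitem{MRWZ} M.~Mahoney, S.~Rao, D.~Wang, and P.~Zhang. Approximating the solution to mixed packing and covering LPs in parallel $\tilde O(\epsilon^{-3})$ time. \emph{ICALP}, 2016.
\bibitem{Ruzzo} W.~Ruzzo. On uniform circuit complexity. \emph{J.~Computer and System Sciences} 22, 1981.
\bibitem{Shamir} A.~Shamir. IP $=$ PSPACE. \emph{J.~ACM} 39, 1992.
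\bibitem{Shen} A.~Shen. IP $=$ PSPACE: simplified proof. \emph{J.~ACM} 39, 1992.
\bibitem{TV} L.~Trevisan and S.~Vadhan. Pseudorandomness and average-case complexity via uniform reductions. \emph{Computational Complexity} 16, 2007.
\bibitem{Young} N.~Young. Sequential and parallel algorithms for mixed packing and covering. \emph{FOCS}, 2001.
\end{thebibliography}

\end{document}
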